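\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\sSp}{sSp}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Proj}{Proj}
\def\O{\mathcal{O}}
\def\sF{\mathcal{F}}
\def\sS{\mathcal{S}}
\def\fU{\mathfrak{U}}
\def\fV{\mathfrak{V}}
\def\fX{\mathfrak{X}}

\begin{document}

\title{Acyclicity and patching on uniformly rigid spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Kappen's acyclicity theorem for uniformly rigid spaces and of his analog of Kiehl's patching theorem for coherent ideals and submodules. We reduce both to coverings by two sets $|f|\leq 1$ and $|f|\geq 1$. For such a covering, patching follows from Nakayama's lemma: two compatible modules of power series have common polynomial generators, up to a twist, and these can be evaluated at $f$. The finiteness, comparison and existence theorems of formal geometry are not needed.
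\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a complete discrete valuation ring with fraction field $K$, residue field $k$ and uniformizer $\pi$. Rigid geometry over $K$ rests on two theorems about affinoid spaces, the acyclicity theorem of Tate \cite{Ta} and the patching theorem of Kiehl \cite{Ki}. Kappen \cite{Ka} has developed a variant of rigid geometry in which Tate algebras are replaced by the algebras
\[
R[[S_1,\ldots,S_m]]\langle T_1,\ldots,T_n\rangle\otimes_RK
\]
of bounded functions on products of open and closed discs. Their quotients are called \emph{semi-affinoid}, and the spaces glued from them are called \emph{uniformly rigid}. The purpose of this article is to give elementary proofs of his versions of the two theorems, in full generality. Let $X=\sSp A$ be a semi-affinoid space.

\begin{thm}[\ref{acyc}]\label{introA}
For every $A$-module $M$, the admissible coverings of $X$ by semi-affinoid subdomains are $M\otimes\O_X$-acyclic. In particular, $\O_X$ is a sheaf for the uniformly rigid G-topology.
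\end{thm}

\begin{thm}[\ref{patch}]\label{introB}
If $M$ is a finite $A$-module, then every coherent submodule of $M\otimes\O_X$ is associated to its module of global sections. In particular, this holds for every coherent ideal on $X$.
\end{thm}

For finite $M$, these are \cite{Ka} 2.41, 2.43 and 3.6 (i). In Section \ref{conseq} we deduce the existence of schematic closures, \cite{Ka} 3.5, and the remaining parts of \cite{Ka} 3.6. We do not revisit the comparison functors between rigid and uniformly rigid spaces.

Let us describe the argument. Proposition \ref{induction} reduces both theorems to the covering of $X$ by the sets $|f|\leq1$ and $|f|\geq1$, for $f\in A$. The functions on these sets are power series in $T$ and in $T^{-1}$ respectively, modulo the relation $T=f$. Acyclicity comes from splitting a Laurent series into two halves. For patching, we forget the relation $T=f$ and lift the given submodule to two modules of power series with integral coefficients. Lemma \ref{poly} shows that they have common polynomial generators, up to a power of $T$. Substituting $f$ for $T$ in these polynomials gives the required global sections.

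The only earlier proofs known to us are Kappen's, in \cite{Ka} and in his thesis \cite{Ka2}. They work on arbitrary admissible blowups. Acyclicity is derived there from Grothendieck's comparison theorem and from a transcription of \cite{Lu} 2.1 to formal schemes of formally finite type. Patching uses in addition the finiteness and existence theorems \cite{EGA} 3.4.2 and 5.1.4, in order to descend formal models through a tree of blowups. None of these results occurs below. Lipshitz and Robinson \cite{LR} had earlier obtained an acyclicity theorem for a differently defined G-topology, by means of quantifier elimination.

Several of our ingredients have classical sources. The reduction to Laurent coverings and the exact sequence of Lemma \ref{laurent} are adapted from Tate, cf.\ \cite{BGR} 8.2.2 and 8.2.3, and we phrase the reduction as an induction principle in the manner of \cite{KL} 2.4.20. Lemma \ref{poly} is the special case, on the projective line, of the global generation step in Grothendieck's existence theorem, cf.\ \cite{EGA} 5.2. We prove it directly, by successive approximation as in the work of Cartan and Kiehl. The use of kernels as integral lattices goes back to \cite{Ka} 3.4. Our contribution is the observation that this one-variable lemma, followed by the substitution $T=f$, already yields Theorem \ref{introB}.

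\tableofcontents

\section{Semi-affinoid spaces}

\subsection{Subdomains and coverings}

This subsection contains the definitions of \cite{Ka}, together with the one proposition that is needed to make sense of them. We include a proof, so that no result of \cite{Ka} is assumed.

An $R$-algebra is of \emph{formally finite} (ff) \emph{type} if it is a quotient of some $R[[S]]\langle T\rangle$, for finite systems of variables $S$ and $T$. It is then noetherian and adically complete for its Jacobson radical, modulo which it is of finite type over $k$. A \emph{model} of a $K$-algebra $A$ is an $R$-subalgebra $\ul A$ of ff type with $\ul A[1/\pi]=A$, and $A$ is \emph{semi-affinoid} if it has a model. The points of $\sSp A$ are the maximal ideals of $A$, and morphisms $\sSp B\to\sSp A$ are $K$-algebra homomorphisms $A\to B$. A formal blowup is \emph{admissible} if its ideal contains a power of $\pi$.

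We use the following standard facts on Berthelot's generic fiber of a flat formal $R$-scheme $\fX$ of ff type, cf.\ \cite{dJ} 7.1.9, 7.1.10, 7.2.2--7.2.5 and \cite{Ni} 2.19.
\begin{itemize}
\item For $\fX=\Spf\ul A$, its points are the maximal ideals of $A$, and its completed local rings are those of $A$. The residue fields are finite over $K$. Each point extends to a point of $\fX$ with values in the valuation ring of its residue field, and so has a \emph{specialization} in $\fX$.
\item The inclusion of an open subset, or the completion along a closed subset, induces an open immersion onto the points specializing into that subset. An admissible blowup induces an isomorphism.
\end{itemize}

\begin{defi}
A \emph{(semi-affinoid) subdomain} of $X=\sSp A$ is the image $U\subseteq X$ of a finite composition $\varphi\colon\fU\to\Spf\ul A$ of open immersions, completions and admissible blowups, where $\ul A$ is a model of $A$ and $\fU$ is affine. We say that $\varphi$ \emph{presents} $U$, and we put $A_U=\Gamma(\fU,\O_\fU)[1/\pi]$.
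\end{defi}

\begin{prop}\label{sub}
Let $U\subseteq X$ be a subdomain.
\begin{enumerate}
\item The preimage of $U$ under a morphism $\sSp B\to X$ is a subdomain, and subdomains of $\sSp A_U$ are subdomains of $X$.
\item The ring $A_U$ is flat over $A$, and every morphism $\sSp B\to X$ with image in $U$ factors uniquely through $\sSp A_U$.
\end{enumerate}
\end{prop}

\begin{proof}
We follow the pullback argument of \cite{Ka} 2.25, but we obtain models of morphisms from automatic continuity. Let $\psi\colon A\to B$ be a homomorphism, and let $\ul B$ be any model of $B$. We view $A$ and $B$ as Banach algebras with unit balls $\ul A$ and $\ul B$. By \cite{BGR} 3.7.5/2, a homomorphism of noetherian $K$-Banach algebras is continuous if its target has a family of ideals of finite codimension with zero intersection. The powers of the maximal ideals of $B$ form such a family, so $\psi(\ul A)\subseteq\pi^{-n}\ul B$ for some $n$.

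The ring $\ul B'=\ul B\cdot\psi(\ul A)$ is therefore finite over $\ul B$. It is a model of $B$, and $\Spf\ul B'$ is the blowup of $\Spf\ul B$ in the ideal $\pi^n\ul B'$. The map $\ul A\to\ul B'$ is continuous: the residue fields at maximal ideals are finite over $k$, so it respects Jacobson radicals.

Let us pull $\varphi$ back to $\Spf\ul B'$ and divide out $\pi$-torsion. This preserves each of the three kinds of morphisms, and it preserves affineness. We obtain a presentation $\varphi'\colon\fV\to\Spf\ul B'\to\Spf\ul B$ of the preimage $V$ of $U$. The case $\psi=\mathrm{id}$ shows that a subdomain can be presented on any prescribed model. Hence presentations can be composed, and (i) follows.

The map $A\to A_U$ is injective on maximal ideals and induces isomorphisms of completed local rings. This gives flatness and, by Krull's intersection theorem, the uniqueness in (ii). For existence, assume that $V=\sSp B$. Every closed point of a flat formal scheme of ff type is a specialization, because its completed local ring remains nonzero when $\pi$ is inverted. Since the underlying spaces are Jacobson, the open immersions and completions occurring in $\varphi'$ must be isomorphisms. So $\varphi'$ is a proper adic morphism of affine formal schemes, hence finite. Now $B\to B_V$ is finite, bijective on maximal ideals and an isomorphism on completed local rings. It is thus an isomorphism, and $A_U\to B_V=B$ is the desired factorization.
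\end{proof}

Thus subdomains are stable under finite intersections, and $\O_X(U)=A_U$ is a well-defined presheaf. For an $A$-module $M$, the \emph{associated} presheaf $\tilde M=M\otimes\O_X$ is given by $U\mapsto M\otimes_AA_U$.

\begin{defi}
A covering of a semi-affinoid space is \emph{elementary} if it is induced by a finite affine open covering of an admissible blowup of a model. It is \emph{leaflike} if it arises from the trivial covering in finitely many steps, each of which replaces one member by an elementary covering of that member. A covering by subdomains is \emph{admissible} if it has a leaflike refinement.
\end{defi}

The \emph{uniformly rigid G-topology} is the finest one that is slightly finer than the one just described, in the sense of \cite{BGR} 9.1.2/1. By this definition, the subdomains form a basis for it, and each of its coverings of a subdomain has a leaflike refinement. Sheaves on subdomains extend uniquely to it, cf.\ \cite{BGR} 9.2.3/1. It therefore suffices to work with subdomains.

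\subsection{Laurent coverings}\label{laurentsec}

Let $X=\sSp A$, and let $f\in A$. We put
\[
X_+=\{|f|\leq1\},\qquad X_-=\{|f|\geq1\},\qquad X_0=X_+\cap X_-\;.
\]
Choose a model $\ul A$ with ideal of definition $J$, and let
\[
D_+=\ul A\langle T\rangle,\qquad D_-=\ul A\langle T^{-1}\rangle,\qquad D_0=\ul A\langle T,T^{-1}\rangle
\]
be the $J$-adic completions of the corresponding polynomial rings. These rings are noetherian, and $D_\pm\subseteq D_0$. The ring $D_0$ is flat over $D_+$, over $D_-$ and over $\ul A[T,T^{-1}]$, being a completed localization of each of them. We write $E_\bullet=D_\bullet[1/\pi]$, where $\bullet$ stands for $+$, $-$ or $0$.

If $f=g/\pi^m$ with $g\in\ul A$, then the two standard charts of the blowup of $(g,\pi^m)$ present $X_+$ and $X_-$. Hence $(X_+,X_-)$ is an elementary covering. The equations of the charts show that the rings $A_\bullet=\O_X(X_\bullet)$ are
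\[
A_+=E_+/(T-f),\qquad A_-=E_-/(1-fT^{-1}),\qquad A_0=E_0/(T-f)\;.
\]
In particular,
\begin{equation}\label{basechange}
A_0=A_\pm\otimes_{D_\pm}D_0\;.
\end{equation}

\begin{lem}\label{laurent}
For every $A$-module $M$, the sequence
\[
0\to M\to\tilde M(X_+)\oplus\tilde M(X_-)\to\tilde M(X_0)\to0\;,
\]
given by restriction and by the difference of restrictions, is exact.
\end{lem}

\begin{proof}
We have $E_0=E_+\oplus T^{-1}E_-$, and the sequence
\[
0\to A\to E_+\oplus E_-\to E_0\to0
\]
is exact. The element $T-f$ is not a zero divisor in $A[T,T^{-1}]$, so by flatness it is not a zero divisor in $E_0$. Hence
\[
(T-f)E_0=(T-f)E_+\oplus(1-fT^{-1})E_-\;.
\]
Dividing out these three ideals gives the assertion for $M=A$. As $A_0$ is flat over $A$, the sequence stays exact after tensoring with $M$.
\end{proof}

We use the notation $V_+$, $V_-$, $V_0$ in the same way for a function on a subdomain $V$.

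\begin{prop}\label{induction}
Let $\sS$ be a set of subdomains of $X$ with the following properties.
\begin{enumerate}
\item Every subdomain of a member of $\sS$ lies in $\sS$.
\item If $V$ is a subdomain and $f\in\O_X(V)$ is such that $V_+,V_-\in\sS$, then $V\in\sS$.
\end{enumerate}
If $X$ has an admissible covering by members of $\sS$, then $X\in\sS$.
\end{prop}

\begin{proof}
By (i), we may assume that the covering is leaflike. By induction on the number of steps in its construction, we may assume that it is elementary. Let it be induced by an open covering of the blowup of $\Spf\ul A$ in an ideal $I$ containing $\pi^m$.

The blowup is a closed subspace of $\Proj\bigoplus_d I^d$. We can therefore refine its open covering by finitely many basic open sets, defined by homogeneous elements $g_1,\ldots,g_s$. After passing to powers, all $g_j$ lie in the same $I^d$. A point $x\in X$ specializes into the $j$th basic open set if and only if $|g_j(x)|$ equals
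\[
\mu(x):=\max_{g\in I^d}|g(x)|\;\geq\;|\pi|^{md}\;.
\]
Hence $\mu=\max_j|g_j|$, and each of the sets $G_j=\{|g_j|=\mu\}$ lies in a member of the given covering. By (i), every subdomain contained in some $G_j$ belongs to $\sS$.

Finitely many functions on a subdomain cut it into \emph{pieces}, obtained by imposing one of the conditions $|f|\leq1$, $|f|\geq1$ for each of the functions $f$. By repeated use of (ii), a subdomain lies in $\sS$ if all its pieces do.

Let us cut $X$ by the functions $g_j/\pi^{md+1}$, and let $W$ be a nonempty piece. On $W$, each $g_j$ either satisfies $|g_j|<\mu$ everywhere, or has no zero and is a unit. So on $W$, the maximum $\mu$ is always attained by one of these units. Now we cut $W$ by all quotients $g_i/g_j$ of these units. On each resulting piece, one of the units has maximal absolute value throughout, so the piece lies in some $G_j$. Hence $W\in\sS$, and it follows that $X\in\sS$.
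\end{proof}

\subsection{The acyclicity theorem}

\begin{thm}\label{acyc}
Let $(U_i)_{i\in I}$ be an admissible covering of $X=\sSp A$ by subdomains, and let $M$ be an $A$-module. Then the augmented \v{C}ech complex of $\tilde M$ for this covering is exact.
\end{thm}

\begin{proof}
For a subdomain $W$, let $C(W)$ denote the augmented \v{C}ech complex of $\tilde M$ for the covering $(U_i\cap W)_{i\in I}$ of $W$. Let $\sS$ be the set of subdomains $V$ such that $C(W)$ is exact for all subdomains $W\subseteq V$. It has property (i) of Proposition \ref{induction}. It contains each $U_i$, since a covering of $W$ having $W$ as a member has a contractible complex.

To check (ii), let $V_+,V_-\in\sS$, and let $W\subseteq V$ be a subdomain. Lemma \ref{laurent}, applied to $W$ and to all $W\cap U_{i_0}\cap\ldots\cap U_{i_q}$, gives an exact sequence of complexes
\[
0\to C(W)\to C(W_+)\oplus C(W_-)\to C(W_0)\to0\;.
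\]
Each $W_\bullet$ lies in $V_+$ or in $V_-$, so the complexes $C(W_\bullet)$ are exact. Hence $C(W)$ is exact, and $V\in\sS$. By Proposition \ref{induction}, $X\in\sS$.
\end{proof}

Applying the theorem to all subdomains of $X$, we see that $\O_X$ and $\tilde M$ are sheaves. This proves Theorem \ref{introA}.

\section{Coherent modules}

\subsection{Polynomial generators}

We keep the rings $D_\bullet$ of Section \ref{laurentsec}.

\begin{lem}\label{poly}
Let $N_+\subseteq D_+^r$ and $N_-\subseteq D_-^r$ be submodules that generate the same $D_0$-submodule $N_0$ of $D_0^r$. Then there are $n\geq0$ and polynomial vectors $p_1,\ldots,p_s\in\ul A[T]^r$ such that the $p_i$ generate $N_+$ and the $T^{-n}p_i$ generate $N_-$.
\end{lem}

\begin{proof}
Modulo $J$, every element of $D_0$ is a Laurent polynomial. So every element of $N_0$ lies in $T^nN_-+JN_0$, and also in $T^{-n}N_++JN_0$, for all large $n$. Choose $n$ so large that this holds for finite generating systems of $N_+$ and of $N_-$, and put $N'=T^nN_-$. We then have generators $x_i$ of $N_+$ over $D_+$ and generators $y_j$ of $N'$ over $D_-$ with
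\begin{equation}\label{approx}
x_i\in N'+JN_0,\qquad y_j\in N_++JN_0\;.
\end{equation}
Since $D_0=D_++D_-$, it follows that
\[
N_0=\sum_iD_+x_i+\sum_iD_-x_i\subseteq N_++N'+JN_0\;.
\]
Iterating, we write any element of $N_0$ as a series $\sum_{\nu\geq0}(a_\nu+b_\nu)$ with $a_\nu\in J^\nu N_+$ and $b_\nu\in J^\nu N'$. The modules $N_+$, $N'$ and $N_0$ are $J$-adically complete and separated, being finite over complete noetherian rings. Hence $N_0=N_++N'$, and therefore
\[
JN_0=JN_++JN'\;.
\]
Now \eqref{approx} says that $x_i\in N'+JN_+$ and $y_j\in N_++JN'$. With $L=N_+\cap N'$, this means that
\[
x_i\in L+JN_+,\qquad y_j\in L+JN'\;.
\]
By Nakayama's lemma, a finite subset of $L$ generates both $N_+$ over $D_+$ and $N'$ over $D_-$. Finally, $L$ lies in $D_+^r\cap T^nD_-^r$, which consists of the polynomial vectors of degree at most $n$.
\end{proof}

\subsection{The patching theorem}

An $\O_X$-module is of \emph{finite type} if it is generated by finitely many sections on each member of some admissible covering. Coherent modules are of finite type by definition, so the following statement contains Theorem \ref{introB}.

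\begin{thm}\label{patch}
Let $X=\sSp A$, let $M$ be a finite $A$-module, and let $\sF\subseteq\tilde M$ be a submodule of finite type. Then $\sF$ is associated to the finite $A$-module $\sF(X)$.
\end{thm}

\begin{proof}
Let $V$ be a subdomain, and let $P\subseteq\tilde M(V)$ be a submodule. By Theorem \ref{acyc} and the flatness of the restriction maps, $\tilde P$ is a subsheaf of $\tilde M|_V$, namely the one generated by $P$. Let $\sS$ be the set of subdomains $V$ such that $\sF|_V$ is of this form, necessarily with $P=\sF(V)$. Then $\sS$ has property (i) of Proposition \ref{induction}, and $X$ has an admissible covering by members of $\sS$ because $\sF$ is of finite type. It remains to check (ii). We may assume that $V=X$, so let $f\in A$ be such that $X_+,X_-\in\sS$.

Choose a surjection $A^r\to M$. It induces maps $D_\bullet^r\to\tilde M(X_\bullet)$, which become surjective when $\pi$ is inverted. We put
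\[
Q_\bullet=\tilde M(X_\bullet)/\sF(X_\bullet),\qquad N_\bullet=\ker(D_\bullet^r\to Q_\bullet)\;;
\]
then the image of $N_\bullet$ generates $\sF(X_\bullet)$. Since $X_\pm\in\sS$, equation \eqref{basechange} gives
\[
Q_0=Q_\pm\otimes_{A_\pm}A_0=Q_\pm\otimes_{D_\pm}D_0\;.
\]
As $D_0$ is flat over $D_\pm$, it follows that $D_0N_+=N_0=D_0N_-$.

Let $n$ and $p_1,\ldots,p_s$ be given by Lemma \ref{poly}, and let $m_i\in M$ be the image of $p_i(f)\in A^r$. The image of $p_i$ in $\tilde M(X_+)$ is $m_i$. The image of $T^{-n}p_i$ in $\tilde M(X_-)$ is $f^{-n}m_i$, where $f$ is a unit in $A_-$. Hence $P=\sum_iAm_i$ generates both $\sF(X_+)$ and $\sF(X_-)$. The subsheaves $\tilde P$ and $\sF$ of $\tilde M$ thus agree on both members of an admissible covering, so they are equal. This shows that $X\in\sS$.
\end{proof}

\subsection{Schematic closures and strict coherence}\label{conseq}

A \emph{uniformly rigid space} is a G-ringed $K$-space that is admissibly covered by semi-affinoid spaces, cf.\ \cite{Ka} 2.46. A formal $R$-scheme $\fX$ of locally ff type has a uniformly rigid generic fiber, glued from the spaces $\sSp C[1/\pi]$ for the affine open subsets $\Spf C$ of $\fX$. The generic fiber of a coherent $\O_\fX$-module is obtained in the same way, by inverting $\pi$.

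\begin{cor}
Let $\ul\sF$ be a coherent $\O_\fX$-module with generic fiber $\sF$, and let $\sF'\subseteq\sF$ be a coherent submodule. Then $\sF'$ is the generic fiber of a unique coherent submodule $\ul\sF'\subseteq\ul\sF$ such that $\ul\sF/\ul\sF'$ is $R$-flat.
\end{cor}

\begin{proof}
On an affine open subset $\Spf C$, let $\ul\sF$ correspond to the $C$-module $\ul M$. By Theorem \ref{patch}, $\sF'$ is associated there to a submodule $P\subseteq\ul M[1/\pi]$. The preimage $\ul P$ of $P$ in $\ul M$ is the only submodule such that $\ul P[1/\pi]=P$ and such that $\ul M/\ul P$ has no $\pi$-torsion. Both conditions are preserved by the flat base change to a smaller affine open subset, so the modules $\ul P$ glue.
\end{proof}

A module on a uniformly rigid space is \emph{strictly coherent} if its restriction to every open semi-affinoid subspace is associated to a finite module.

\begin{cor}
Strict coherence passes to coherent submodules and to coherent quotients. On a semi-affinoid space, the module associated to a finite module is strictly coherent.
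\end{cor}

\begin{proof}
For submodules, we apply Theorem \ref{patch} on each open semi-affinoid subspace. For a quotient of $\tilde M$, we apply it to the kernel. This kernel is then some $\tilde P$, so the quotient is associated to $M/P$. The last assertion follows, since $\tilde M$ is a coherent quotient of the strictly coherent module $\O_X^r$ for some $r$.
\end{proof}

\begin{remark}
In the proof of Theorem \ref{patch}, the embedding of $\sF$ into $\tilde M$ supplies lattices $N_+$ and $N_-$ that agree over $D_0$. For an abstract coherent module we have no such lattices. Our argument therefore does not decide whether all coherent modules on a semi-affinoid space are associated, which Kappen conjectures to be false, cf.\ \cite{Ka} 3.7.
\end{remark}

\begin{thebibliography}{BGR}

\bibitem[BGR]{BGR} S.~Bosch, U.~G\"untzer and R.~Remmert, \emph{Non-Archimedean analysis}, Grundlehren Math. Wiss. 261, Springer, 1984.

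\bibitem[dJ]{dJ} A.~J.~de Jong, \emph{Crystalline Dieudonn\'e module theory via formal and rigid geometry}, Publ. Math. IH\'ES 82 (1995), 5--96.

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES 11 (1961).

\bibitem[Ka]{Ka} C.~Kappen, \emph{Uniformly rigid spaces}, Algebra Number Theory 6 (2012), 341--388. Numbering as in arXiv:1009.1056.

\bibitem[Ka2]{Ka2} C.~Kappen, \emph{Uniformly rigid spaces and N\'eron models of formally finite type}, doctoral thesis, arXiv:1003.1022.

\bibitem[KL]{KL} K.~S.~Kedlaya and R.~Liu, \emph{Relative $p$-adic Hodge theory: foundations}, Ast\'erisque 371 (2015).

\bibitem[Ki]{Ki} R.~Kiehl, \emph{Theorem A und Theorem B in der nichtarchimedischen Funktionentheorie}, Invent. Math. 2 (1967), 256--273.

\bibitem[LR]{LR} L.~Lipshitz and Z.~Robinson, \emph{Rings of separated power series and quasi-affinoid geometry}, Ast\'erisque 264 (2000).

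\bibitem[L\"u]{Lu} W.~L\"utkebohmert, \emph{Formal-algebraic and rigid-analytic geometry}, Math. Ann. 286 (1990), 341--371.

\bibitem[Ni]{Ni} J.~Nicaise, \emph{A trace formula for rigid varieties, and motivic Weil generating series for formal schemes}, Math. Ann. 343 (2009), 285--349.

\bibitem[Ta]{Ta} J.~Tate, \emph{Rigid analytic spaces}, Invent. Math. 12 (1971), 257--289.

\end{thebibliography}

\end{document}
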